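\documentclass[journal,12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\allowdisplaybreaks

\newcommand{\Ksf}{{\mathsf K}}
\newcommand{\Usf}{{\mathsf U}}
\newcommand{\Vsf}{{\mathsf V}}
\newcommand{\Tsf}{{\mathsf T}}
\newcommand{\Lsf}{{\mathsf L}}
\newcommand{\Rsf}{{\mathsf R}}
\newcommand{\Dsf}{{\mathsf D}}
\newcommand{\Esf}{{\mathsf E}}
\newcommand{\qsf}{{\mathsf q}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Gc}{{\mathcal G}}
\newcommand{\Ic}{{\mathcal I}}
\newcommand{\Jc}{{\mathcal J}}
\newcommand{\Mc}{{\mathcal M}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\Tc}{{\mathcal T}}
\newcommand{\Uc}{{\mathcal U}}
\newcommand{\Zc}{{\mathcal Z}}
\newcommand{\av}{{\mathbf a}}
\newcommand{\bv}{{\mathbf b}}
\newcommand{\cv}{{\mathbf c}}
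\newcommand{\ev}{{\mathbf e}}
\newcommand{\pv}{{\mathbf p}}
\newcommand{\sv}{{\mathbf s}}
\newcommand{\uv}{{\mathbf u}}
\newcommand{\vv}{{\mathbf v}}
\newcommand{\wv}{{\mathbf w}}
\newcommand{\Am}{{\mathbf A}}
\newcommand{\piv}{{\bm\pi}}
\newcommand{\rhov}{{\bm\rho}}
\newcommand{\phiv}{{\bm\phi}}
\newcommand{\Phim}{{\bm\Phi}}
\newcommand{\FF}{{\mathbb F}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{example}{Example}

\begin{document}

\title{On the Optimal Key Rates of Secure Summation with User Selection and Collusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Secure summation lets a server learn the sum of the inputs of distributed users and nothing else. In federated learning the server typically chooses the participants after the keys have been distributed, so one stored key must serve every possible choice. This paper studies the information theoretic model of Zhao and Sun, in which the server may select any $\Usf$ of $\Ksf$ users and may collude with any $\Tsf$ users, selected or not. The minimum key sizes were known when $\Usf=2$ or $\Tsf=1$. We characterize the optimal region of the communication rate, the individual key rate and the total key rate for all $(\Ksf,\Usf,\Tsf)$. The three rates can be minimized simultaneously, and the minimum number of key symbols per user and per input symbol is
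$1+\sum_{i=1}^{\min\{\Tsf,\Ksf-\Usf\}}1/\max\{\Usf-\Tsf-1+i,1\}$.
In particular, a key rate of at most $2+\ln\Usf$ protects against $\Usf-1$ colluders, for any number of users. The scheme resembles the interference alignment that Wan, Yao, Sun, Ji and Caire introduced for secure aggregation with uncoded groupwise keys. The coefficients of all groups that exclude a user are aligned into one subspace, and a random left null vector of this subspace is the key of that user. We realize the alignment in a quotient space of polynomial vectors in three variables. The converse holds for all schemes, linear or not.
\end{abstract}

\section{Introduction}
\label{sec:intro}
In federated learning, a server trains a model on data that stay with the users~\cite{mcmahan}. In each iteration it selects some of the users and collects the sum of their model updates. Since an individual update can reveal the local data, the users mask their updates with keys that cancel in the sum~\cite{bonawitz}. For information theoretic security, the keys must be at least as long as the updates and cannot be reused. Their size is therefore one of the main costs of the system.

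When the participants are known in advance, this cost is well understood. Zhao and Sun~\cite{summation} showed that, per input symbol, each of $\Ksf$ users needs to send one symbol and store one key symbol, and that $\Ksf-1$ key symbols are needed in total. These numbers do not depend on how many users collude with the server. Key rates have since been studied under weaker security requirements~\cite{weak}, in hierarchical networks~\cite{hier}, with keys generated by the users~\cite{yi,zhu}, and with interaction~\cite{interactive}.

The problem is different when the participants are chosen after the keys are distributed. A separate key for each possible choice would take exponential storage, so the masks for different choices must be derived from one short key. Zhao and Sun~\cite{mds} proved that, without collusion, a key rate of $1+\frac12+\cdots+\frac1{\Ksf-1}$ is necessary and sufficient if any subset can be selected. In~\cite{selection} they formulated the $(\Ksf,\Usf,\Tsf)$ problem, where the server selects any $\Usf$ users and colludes with any $\Tsf$ users. Collusion now matters, because the key of a colluder is correlated with the masks of sets to which it does not belong. The optimal rates were found in~\cite{selection} for $\Usf=2$ and for $\Tsf=1$.\footnote{The case $\Usf=2$ is closely related to pairwise key predistribution, solved by Blom~\cite{blom} and Blundo {\it et al.}~\cite{blundo}. For larger groups, the schemes in~\cite{blundo} give one common key to the group. Secure summation instead needs masks that sum to zero and that remain secret when some members of the group collude.} To the best of our knowledge, the general case has remained open, and this paper settles it.

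Our scheme parallels an idea from a different problem. Wan, Yao, Sun, Ji and Caire~\cite{groupwise} minimized the communication cost of two-round secure aggregation with dropouts~\cite{dropouts} under the constraint of uncoded groupwise keys. They attach a coefficient vector to each group of users, and design these vectors so that those of all groups excluding user $k$ lie in one hyperplane. A left null vector of this hyperplane determines what user $k$ sends in the second round. User selection and the minimum key size are not considered in~\cite{groupwise}. In our scheme the groups are the selectable sets, and the left null vectors are random and serve as the keys. The codimension of the aligned subspace is then the key size. The main task is to find an alignment that resists $\Tsf$ colluders with the smallest possible codimension.

\subsection{Main Contributions}
\begin{itemize}
\item We characterize the optimal rate region of the $(\Ksf,\Usf,\Tsf)$ problem for all parameters. The same proof covers a server that may select any set whose size lies in a given interval.
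\item For the achievability, we assign a linear form in three variables to each user, and give each selectable set the product of the forms of the users outside it. This alone is optimal when $\Tsf=\Ksf-2$. For smaller $\Tsf$, we shorten the keys by working modulo the columns of a polynomial matrix with suitable degrees. The main technical step is to prove that security survives this reduction.
\item For the converse, we lower bound the dependence among the keys of the non-colluding selected users, given the keys of the colluders. We then combine these bounds over the possible numbers of colluders inside the selected set.
\end{itemize}

\subsection{Paper Organization}
Section~\ref{sec:system} defines the problem and Section~\ref{sec:main} states the results. Section~\ref{sec:scheme} constructs the scheme. Section~\ref{sec:numerical} evaluates the rates, and Section~\ref{sec:conclusion} closes the paper. The converse and the proofs of the lemmas are in the Appendices.

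\subsection{Notation Convention}
System parameters are written in sans-serif, sets and vector spaces in calligraphic letters, and vectors and matrices in bold. We write $[a:b]$ for the set of integers $i$ with $a\le i\le b$, and $[n]$ for $[1:n]$. For a set $\Ac$ of users, $Z_{\Ac}:=(Z_k:k\in\Ac)$, and similarly for other variables. The $j^{\text{th}}$ unit column vector is $\ev_j$. For a space $\Ic$ of column vectors, $\Ic^{\perp}$ is its left null space. Empty sums equal $0$ and empty products equal $1$. Entropies are measured in $\qsf$-ary symbols.

A {\it form} is a homogeneous polynomial in $x,y,z$. The space of forms of degree $n$ is $\Pc_n$. It has dimension $\binom{n+2}{2}$ for $n\ge0$, and $\Pc_n:=\{0\}$ for $n<0$. For linear forms $\ell,\ell'$, the point $\ell\times\ell'$ is the cross product of their coefficient vectors. Both forms vanish at this point.

\section{System Model}
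\label{sec:system}
We consider the $(\Ksf,\Usf,\Tsf)$ secure summation problem with user selection and collusion~\cite{selection}, where $\Usf\in[2:\Ksf]$ and $\Tsf\in[0:\Ksf-2]$.\footnote{No key is needed when $\Usf=1$. Coalitions of more than $\Ksf-2$ users impose no further constraint.} Each user $k\in[\Ksf]$ has an input $W_k$, which is a row vector of $\Lsf$ symbols from a finite field $\FF_{\qsf}$. The inputs are independent and uniform, and the length $\Lsf$ may be chosen by the scheme.

{\it Key assignment.}
A dealer draws a source key $Z_{\Sigma}$ of $\Lsf_{Z_\Sigma}$ symbols, independent of the inputs. User $k$ stores a key $Z_k$ of $\Lsf_Z$ symbols, which is a function of $Z_\Sigma$.

{\it Selection and transmission.}
The server announces a set $\Uc\subseteq[\Ksf]$ with $|\Uc|=\Usf$. Each user $k\in\Uc$ replies with a message $X^{\Uc}_k$ of $\Lsf_X$ symbols, which is a function of $W_k$, $Z_k$ and $\Uc$.

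{\it Decoding.}
For every such $\Uc$, the server must recover the selected sum:
\begin{align}
H\Big(\sum_{k\in\Uc}W_k \,\Big|\, (X^{\Uc}_k:k\in\Uc)\Big)=0. \label{eq:decodability}
\end{align}
It must learn nothing more, even with the inputs and keys of the colluders. That is, for every such $\Uc$ and every $\Tc\subseteq[\Ksf]$ with $|\Tc|\le\Tsf$,
\begin{align}
I\Big(W_{[\Ksf]};(X^{\Uc}_k:k\in\Uc)\,\Big|\,\sum_{k\in\Uc}W_k,\ W_{\Tc},Z_{\Tc}\Big)=0. \label{eq:security}
\end{align}

{\it Objective.}
The communication rate, the individual key rate and the total key rate are
\begin{align*}
\Rsf_X:=\Lsf_X/\Lsf,\qquad \Rsf_Z:=\Lsf_Z/\Lsf,\qquad \Rsf_{Z_\Sigma}:=\Lsf_{Z_\Sigma}/\Lsf.
\end{align*}
A tuple is achievable if some scheme satisfying~\eqref{eq:decodability} and~\eqref{eq:security} has rates no larger than its entries. We seek the closure $\Rc^{\star}$ of the set of achievable tuples.

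{\it Known cases from~\cite{selection}.}
When $\Usf=2$, the optimal rates are $\big(1,\Tsf+1,\binom{\Tsf+2}{2}\big)$. When $\Tsf=1$ and $\Usf<\Ksf$, they are $\big(1,\frac{\Usf}{\Usf-1},\Usf-1+\frac{\Usf}{\Usf-1}\big)$. Our proofs do not use these results.

\section{Main Results}
\label{sec:main}
For each integer $i\ge0$, define
\begin{align}
\nu_i:=\max\{\Usf-\Tsf-1+i,\ 1\}. \label{eq:nu}
\end{align}

\begin{thm}
\label{thm:main}
For the $(\Ksf,\Usf,\Tsf)$ secure summation problem with user selection and collusion, let $\Esf:=\min\{\Tsf,\Ksf-\Usf\}$. Over every finite field,
\begin{align}
\Rc^{\star}=\left\{(\Rsf_X,\Rsf_Z,\Rsf_{Z_\Sigma}):\ \Rsf_X\ge1,\ \ \Rsf_Z\ge1+\sum_{i=1}^{\Esf}\frac1{\nu_i},\ \ \Rsf_{Z_\Sigma}\ge\Usf-1+\sum_{i=1}^{\Esf}\frac{\Usf-1+i}{\nu_i}\right\}. \label{eq:region}
\end{align}
\hfill$\square$
\end{thm}

The scheme is given in Section~\ref{sec:scheme} and the converse in Appendix~\ref{app:converse}.

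Setting $\Usf=2$ or $\Tsf=1$ recovers the results of~\cite{selection}, and setting $\Usf=\Ksf$ recovers the region in~\cite{summation}. Once $\Ksf\ge\Usf+\Tsf$, the region no longer depends on $\Ksf$, and the minimum individual key rate is
\begin{align}
\Rsf_Z^{\star}=
\begin{cases}
1+\frac1{\Usf-\Tsf}+\frac1{\Usf-\Tsf+1}+\cdots+\frac1{\Usf-1}, & 1\le\Tsf\le\Usf-1,\\
\Tsf-\Usf+2+\big(1+\frac12+\cdots+\frac1{\Usf-1}\big), & \Tsf\ge\Usf-1.
\end{cases} \label{eq:closed}
\end{align}
Thus the $t^{\text{th}}$ colluder costs $1/(\Usf-t)$ key symbols per input symbol while $t<\Usf$, and each later colluder costs one. The key rate stays bounded when $\Tsf/\Usf$ is bounded away from $1$ from below, and it is at most $2+\ln\Usf$ when $\Tsf=\Usf-1$.

The number of participants may itself be unknown when the keys are distributed. This changes only the number of terms in~\eqref{eq:region}.

\begin{thm}
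\label{thm:range}
Let $\Vsf\in[\Usf:\Ksf]$, and require~\eqref{eq:decodability} and~\eqref{eq:security} for all sets $\Uc$ with $\Usf\le|\Uc|\le\Vsf$. Then the optimal rate region is given by~\eqref{eq:region} with $\Esf:=\min\{\Vsf+\Tsf,\Ksf\}-\Usf$.
\hfill$\square$
\end{thm}

The proof is in Appendix~\ref{app:range}. For $(\Usf,\Vsf,\Tsf)=(2,\Ksf,0)$, Theorem~\ref{thm:range} gives the harmonic key rate of~\cite{mds}.

\section{Proof of Theorem~\ref{thm:main}: New Secure Summation Scheme}
\label{sec:scheme}
A block of symbols of $\FF_\qsf$ can be treated as one symbol of an extension field, without changing the sum or the rates. We may therefore replace $\FF_\qsf$ by any finite extension. Let $\Dsf:=\Ksf-\Usf$, so that $\Esf\le\Dsf$. Let $\Lsf$ be a common multiple of $\nu_1,\ldots,\nu_\Esf$, and define the non-increasing sequence of integers
\begin{align}
h_0:=\Lsf,\qquad h_i:=\Lsf/\nu_i\ \text{ for } i\in[\Esf],\qquad h_i:=0\ \text{ for } i>\Esf. \label{eq:h}
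\end{align}

The scheme has the following structure.
\begin{itemize}
\item We fix a space $\Mc$ of dimension $r$, whose elements are viewed as column vectors. Each selectable set $\Uc$ has a public $r\times\Lsf$ coefficient matrix $\Am_\Uc$, and each user $k$ has a public subspace $\Ic_k\subseteq\Mc$. As in~\cite{groupwise}, we align the coefficients of all groups that exclude a user:
\begin{align}
\text{the columns of $\Am_\Uc$ lie in $\Ic_k$ whenever $k\notin\Uc$.} \label{eq:align}
\end{align}

\item The dealer draws a tuple of row vectors $Z_\Sigma=(\sv_1,\ldots,\sv_\Ksf)$ uniformly from
\begin{align*}
\Zc:=\Big\{(\sv_1,\ldots,\sv_\Ksf):\ \sv_k\in\Ic_k^{\perp}\text{ for all }k,\ \ \sv_1+\cdots+\sv_\Ksf={\bf 0}\Big\}.
\end{align*}
User $k$ stores $Z_k=\sv_k$, through its coordinates in a basis of $\Ic_k^\perp$. We require
\begin{align}
r=\sum_{i=0}^{\Esf}(\Dsf+1-i)h_i,\qquad r-\dim\Ic_k=\sum_{i=0}^{\Esf}h_i\ \ \forall k\in[\Ksf],\qquad \bigcap_{k\in[\Ksf]}\Ic_k=\{{\bf 0}\}. \label{eq:dimension}
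\end{align}
By the last condition, the spaces $\Ic_k^\perp$ together span all row vectors of length $r$. Hence
\begin{align*}
\Lsf_Z=\sum_{i=0}^{\Esf}h_i,\qquad \Lsf_{Z_\Sigma}=\dim\Zc=\Ksf\Lsf_Z-r=\sum_{i=0}^{\Esf}(\Usf-1+i)h_i,
\end{align*}
which are the key sizes in Theorem~\ref{thm:main}.

\item Each selected user $k\in\Uc$ sends the $\Lsf$ symbols
\begin{align}
X^\Uc_k=W_k+\sv_k\Am_\Uc. \label{eq:message}
\end{align}
By~\eqref{eq:align}, $\sv_k\Am_\Uc={\bf 0}$ for $k\notin\Uc$. Thus $\sum_{k\in\Uc}\sv_k\Am_\Uc=\sum_{k\in[\Ksf]}\sv_k\Am_\Uc={\bf 0}$, and the server decodes by adding the messages.

\item For security, we require the following for every selectable $\Uc$, every $\Tc$ with $|\Tc|\le\Tsf$, every $\piv\in\Mc$, and all column vectors $\wv_k$ of length $\Lsf$, $k\in\Uc\setminus\Tc$:
\begin{align}
\left.
\begin{array}{ll}
\piv-\Am_\Uc\wv_k\in\Ic_k, & \forall k\in\Uc\setminus\Tc\\
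\piv\in\Ic_k, & \forall k\in[\Ksf]\setminus(\Uc\cup\Tc)
\end{array}\right\}
\ \Longrightarrow\ \text{all the $\wv_k$ are equal.} \label{eq:separation}
\end{align}
This says that the only linear functions of the honest masks that the colluders can compute are functions of the sum of these masks. Appendix~\ref{app:security} shows that~\eqref{eq:align} and~\eqref{eq:separation} imply~\eqref{eq:security}.
\end{itemize}

{\bf It remains to choose $\Mc$, the matrices $\Am_\Uc$ and the subspaces $\Ic_k$ so that~\eqref{eq:align},~\eqref{eq:dimension} and~\eqref{eq:separation} hold.} We specify $\Am_\Uc$ through the linear map $\wv\mapsto\Am_\Uc\wv$. We first treat $\Tsf=\Ksf-2$, which has an explicit scalar solution, and then the general case.

\subsection{Case $\Tsf=\Ksf-2$}
\label{sub:full}
In this case $\Esf=\Dsf$ and $\nu_1=\cdots=\nu_\Dsf=1$, so we take $\Lsf=1$.

\begin{example}[$(\Ksf,\Usf,\Tsf)=(4,3,2)$]
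\rm
Let $\Mc=\FF_5^3$ and $\av_b=[1,b,b^2]^{\rm T}$ for $b\in[4]$. The set $[4]\setminus\{b\}$ has the coefficient vector $\av_b$, and $\Ic_k$ is the span of $\av_k$. Then~\eqref{eq:align} and~\eqref{eq:dimension} hold. If two users $i,j\in[4]\setminus\{b\}$ satisfy the hypothesis of~\eqref{eq:separation}, then $(w_i-w_j)\av_b$ lies in the span of $\av_i$ and $\av_j$. These three vectors are linearly independent, so $w_i=w_j$. Each user stores $2$ symbols and the source key has $5$, as in Theorem~\ref{thm:main}.
\hfill$\square$
\end{example}

In general, user $k$ is excluded from $\binom{\Ksf-1}{\Usf}$ selectable sets, all of which must be aligned. Take distinct field elements $\alpha_1,\ldots,\alpha_\Ksf$ and let
\begin{align}
\ell_k:=y-\alpha_kx+\alpha_k^2z,\qquad \pv_{ij}:=(\alpha_i+\alpha_j,\ \alpha_i\alpha_j,\ 1). \label{eq:lines}
\end{align}
Then $\ell_k(\pv_{ij})=(\alpha_k-\alpha_i)(\alpha_k-\alpha_j)$, which is zero exactly when $k\in\{i,j\}$. We choose\footnote{Polynomials in one variable that vanish at the users outside a group are used for share conversion in~\cite{cdi}. Products of linear forms evaluated at the intersections of lines appear in the interpolation formulas of~\cite{chungyao}.}
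\begin{align*}
\Mc=\Pc_\Dsf,\qquad \Ic_k=\ell_k\Pc_{\Dsf-1},\qquad \Am_\Uc w=w\prod_{b\in[\Ksf]\setminus\Uc}\ell_b.
\end{align*}
Constraint~\eqref{eq:align} holds because $\ell_k$ divides the product when $k\notin\Uc$. The space $\Mc$ has dimension $\binom{\Dsf+2}{2}$, each $\Ic_k$ has codimension $\Dsf+1$, and no non-zero form of degree $\Dsf<\Ksf$ is divisible by all the $\ell_k$. This gives~\eqref{eq:dimension}. For~\eqref{eq:separation}, take distinct $i,j\in\Uc\setminus\Tc$ and let $g=\prod_{b\notin\Uc}\ell_b$. Evaluating the hypothesis at $\pv_{ij}$ gives $g(\pv_{ij})w_i=\pi(\pv_{ij})=g(\pv_{ij})w_j$. Since $g(\pv_{ij})\neq0$, we get $w_i=w_j$.

\subsection{Case $\Tsf<\Ksf-2$}
\label{sub:general}
With fewer colluders the above scheme is still secure, but its keys are in general too long. We run $\Lsf$ copies of it and couple them by passing to a quotient of $\Pc_\Dsf^{\Lsf}$. The next example shows the idea.

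\begin{example}[$(\Ksf,\Usf,\Tsf)=(5,3,2)$]
\label{ex:532}
\rm
Here $\Dsf=\Esf=2$ and $(\nu_1,\nu_2)=(1,2)$. With $\Lsf=2$, we aim at $\Lsf_Z=5$ and $\Lsf_{Z_\Sigma}=14$, whereas two copies of the previous scheme use $6$ and $18$. We work over $\FF_5$ and use~\eqref{eq:lines} with $\alpha_k=k$. Let
\begin{align*}
\phiv:=[xz,\ z^2]^{\rm T},\qquad\text{so that}\qquad\phiv(\pv_{ij})=[i+j,\ 1]^{\rm T}\ne{\bf 0}.
\end{align*}
Let $\Mc$ be the quotient of $\Pc_2^2$ by the span of $\phiv$, and let $\Ic_k$ be the image of $\ell_k\Pc_1^2$. For $\Uc=[5]\setminus\{a,b\}$, let $\Am_\Uc\wv=g\wv$ with $g=\ell_a\ell_b$. Then~\eqref{eq:align} holds.

We have $r=11$, and $\dim\Ic_k=6$ because $\ell_k$ does not divide $\phiv$. A vector $\piv\in\Pc_2^2$ represents an element of $\Ic_k$ if and only if $\piv\equiv c_k\phiv \pmod{\ell_k}$ for some scalar $c_k$. If this holds for all $k$, evaluation at the points $\pv_{ij}$ shows that the $c_k$ have a common value $c$. Then $\piv-c\phiv$ is divisible by five linear forms and so is zero. Hence~\eqref{eq:dimension} holds.

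The hypothesis of~\eqref{eq:separation} reads $\piv\equiv g\wv_k+c_k\phiv\pmod{\ell_k}$ for $k\in\Uc\setminus\Tc$, and $\piv\equiv c_k\phiv\pmod{\ell_k}$ for $k\in\{a,b\}\setminus\Tc$. For distinct $i,j\in\Uc\setminus\Tc$, evaluation at $\pv_{ij}$ gives
\begin{align}
g(\pv_{ij})(\wv_j-\wv_i)=(c_i-c_j)\phiv(\pv_{ij}). \label{eq:ex}
\end{align}

Suppose that $\Uc\setminus\Tc=\{i,j\}$. Then one unselected user, say $a$, does not collude. Since $g$ vanishes at $\pv_{ia}$ and $\pv_{ja}$, evaluation at these points gives $c_i=c_a=c_j$. Thus $\wv_i=\wv_j$ by~\eqref{eq:ex}.

Suppose instead that no selected user colludes. Let $(i,j,k)$ run over the three cyclic shifts of $\Uc$, and put $\beta_k:=(c_i-c_j)/g(\pv_{ij})$. Note that $g(\pv_{ij})=G(i)G(j)$ with $G(t):=(t-a)(t-b)$. The differences $\wv_j-\wv_i$ sum to zero, and so do the differences $c_i-c_j$. Therefore
\begin{align*}
\sum_{k\in\Uc}\beta_k=\sum_{k\in\Uc}k\beta_k=\sum_{k\in\Uc}\frac{\beta_k}{G(k)}=0.
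\end{align*}
If this system were singular, a non-zero polynomial $\theta_0+(\theta_1+\theta_2t)G(t)$ would vanish on $\Uc$. It would be a scalar multiple of $P(t):=\prod_{k\in\Uc}(t-k)$, which would force $P(a)=P(b)$. However, both $(a-b)P(a)$ and $(b-a)P(b)$ equal the product of all non-zero elements of $\FF_5$, so $P(a)=-P(b)\neq0$. Hence all $\beta_k$ are zero and the $\wv_k$ are equal.

The scheme achieves $(\Rsf_X,\Rsf_Z,\Rsf_{Z_\Sigma})=(1,5/2,7)$, as in Theorem~\ref{thm:main}.
\hfill$\square$
\end{example}

The general construction, which is valid for every $\Tsf$, has three steps.

{\it First step.} We define the quotient spaces. For $j\in[\Lsf]$, let $d_j:=|\{i\ge0:h_i\ge j\}|$. Then $d_j\ge1$, and since $(h_i)$ is non-increasing,
\begin{align}
d_j>i\quad\Longleftrightarrow\quad j\le h_i. \label{eq:degrees}
\end{align}
Let $\Phim$ be an $\Lsf\times\Lsf$ matrix, to be chosen in the second step, whose $j^{\text{th}}$ column $\phiv_j$ lies in $\Pc_{d_j}^{\Lsf}$. For each integer $n$, let
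\begin{align*}
\Jc_n:=\Big\{\sum_{j\in[\Lsf]}u_j\phiv_j:\ u_j\in\Pc_{n-d_j}\Big\},\qquad \Mc_n:=\Pc_n^{\Lsf}/\Jc_n.
\end{align*}
Thus $\Mc_0$ is the space of constant vectors of length $\Lsf$, and $\Mc_n=\{{\bf 0}\}$ for $n<0$. Multiplication by a form of degree $m$ is a well-defined linear map from $\Mc_n$ to $\Mc_{n+m}$.

We call a pair of linear forms $\ell,\ell'$ {\it regular} if $\det\Phim(\ell\times\ell')\ne0$. This condition is symmetric, and it implies that $\ell,\ell'$ are linearly independent because $\Phim$ vanishes at the origin. The following lemma is proved in Appendix~\ref{app:cancel}.\footnote{Cokernels of square matrices of forms are classical objects in the study of plane curves~\cite{beauville}, and Lemma~\ref{lem:cancel} is an elementary version of their Cohen--Macaulay property.}

\begin{lem}
\label{lem:cancel}
Let $\lambda_1,\ldots,\lambda_m$ be pairwise regular linear forms, where $m\ge2$. For every integer $n$:
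\begin{enumerate}
\item[(a)] multiplication by $\lambda_k$ is injective on $\Mc_n$;
\item[(b)] if $\piv\in\Mc_n$ and $\lambda_j\piv\in\lambda_k\Mc_n$ with $j\ne k$, then $\piv\in\lambda_k\Mc_{n-1}$;
\item[(c)] $\bigcap_{k\in\Bc}\lambda_k\Mc_{n-1}=\big(\prod_{k\in\Bc}\lambda_k\big)\Mc_{n-|\Bc|}$ for every non-empty $\Bc\subseteq[m]$;
\item[(d)] $\dim\Mc_n=\sum_{i=0}^{n}(n+1-i)h_i$. \hfill$\square$
\end{enumerate}
\end{lem}

{\it Second step.} We choose $\Phim$. Let $\FF$ be the algebraic closure of $\FF_\qsf$. A property of a tuple of parameters from $\FF$ holds {\it generically} if it holds outside the zero set of some non-zero polynomial. Since $\FF$ is infinite, finitely many generic properties can always be met together. The next lemma is the core of the proof, and is proved in Appendix~\ref{app:rank}.

\begin{lem}
\label{lem:rank}
There is a matrix $\Phim$ over $\FF$, with column degrees $d_1,\ldots,d_\Lsf$, for which a generic pair of linear forms is regular and the following holds. Let $e\in[0:\Esf]$ and $n=\nu_e+1$. For generic linear forms $\lambda_1,\ldots,\lambda_n,\mu_1,\ldots,\mu_e$, all $\piv\in\Mc_e$ and all $\wv_1,\ldots,\wv_n\in\Mc_0$ satisfy
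\begin{align}
\piv-\mu_1\cdots\mu_e\wv_k\in\lambda_k\Mc_{e-1}\ \ \forall k\in[n]\quad\Longrightarrow\quad\wv_1=\cdots=\wv_n. \label{eq:star}
\end{align}
\hfill$\square$
\end{lem}

{\it Third step.} With this $\Phim$, we choose pairwise regular linear forms $\ell_1,\ldots,\ell_\Ksf$ such that, for each $e\in[0:\Esf]$,~\eqref{eq:star} holds for every list of $\nu_e+1+e$ distinct forms among them. These are finitely many generic conditions. The coefficients of $\Phim$ and of the $\ell_k$ lie in a finite extension of $\FF_\qsf$, and we run the scheme over that field. Lemma~\ref{lem:cancel} holds over any field, and~\eqref{eq:star} remains true over a subfield. We set
\begin{align}
\Mc=\Mc_\Dsf,\qquad \Ic_k=\ell_k\Mc_{\Dsf-1},\qquad \Am_\Uc\wv=\Big(\prod_{b\in[\Ksf]\setminus\Uc}\ell_b\Big)\wv, \label{eq:choice}
\end{align}
and check the three constraints.

\paragraph*{Constraint in~\eqref{eq:align}}
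If $k\notin\Uc$, then $\ell_k$ is a factor of the product in~\eqref{eq:choice}.

\paragraph*{Constraints in~\eqref{eq:dimension}}
Lemma~\ref{lem:cancel}(d) gives the value of $r$. By parts (a) and (d), $\Ic_k$ has codimension $\dim\Mc_\Dsf-\dim\Mc_{\Dsf-1}=\sum_{i=0}^{\Esf}h_i$. By part (c), $\bigcap_k\Ic_k=\ell_1\cdots\ell_\Ksf\Mc_{\Dsf-\Ksf}=\{{\bf 0}\}$.

\paragraph*{Constraint in~\eqref{eq:separation}}
Let $\Gc:=\Uc\setminus\Tc$, $\Bc:=[\Ksf]\setminus(\Uc\cup\Tc)$ and $e:=|\Uc\cup\Tc|-\Usf$. Then $e\in[0:\Esf]$ and $|\Bc|=\Dsf-e$. We may assume $|\Gc|\ge2$, since otherwise there is nothing to prove. As $|\Gc|=|\Uc\cup\Tc|-|\Tc|\ge\Usf+e-\Tsf$, we have
\begin{align}
|\Gc|\ge\nu_e+1. \label{eq:enough}
\end{align}
Write $\Am_\Uc\wv=fg\wv$, where $f:=\prod_{b\in\Bc}\ell_b$ and $g$ is the product of the remaining $e$ forms. No factor of $fg$ belongs to a user in $\Gc$.

Assume the hypothesis of~\eqref{eq:separation}. Since $\piv\in\Ic_b$ for all $b\in\Bc$, Lemma~\ref{lem:cancel}(c) gives $\piv=f\piv'$ for some $\piv'\in\Mc_e$ (if $\Bc$ is empty, take $\piv'=\piv$). For $k\in\Gc$ we then have $f(\piv'-g\wv_k)\in\ell_k\Mc_{\Dsf-1}$. Removing the factors of $f$ one at a time by Lemma~\ref{lem:cancel}(b), we obtain
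\begin{align*}
\piv'-g\wv_k\in\ell_k\Mc_{e-1},\qquad\forall k\in\Gc.
\end{align*}
By~\eqref{eq:enough}, any two users of $\Gc$ lie in a common subset of $\Gc$ of size $\nu_e+1\ge2$. Applying~\eqref{eq:star} to this subset shows that their vectors $\wv_k$ agree.

All three constraints hold, which proves the achievability part of Theorem~\ref{thm:main}.

\section{Numerical Evaluations}
\label{sec:numerical}
To see how much the alignment saves, let $\Ksf\ge\Usf+\Tsf$ and consider keys {\it in general position}, meaning that $H(Z_\Ac)=\min\{|\Ac|\Lsf_Z,\Lsf_{Z_\Sigma}\}$ for all $\Ac\subseteq[\Ksf]$. Independently chosen random linear functions of the source key over a large field have this property with high probability.

We apply Lemma~\ref{lem:dtc} of Appendix~\ref{app:converse} to such keys. For $\Tc=\emptyset$, the left side of~\eqref{eq:dtc} is zero if $\Lsf_{Z_\Sigma}\ge\Usf\Lsf_Z$, and is at most $(\Usf-1)(\Usf\Lsf_Z-\Lsf_{Z_\Sigma})$ otherwise. So $\Usf\Lsf_Z-\Lsf_{Z_\Sigma}\ge\Lsf$. For $\Tsf$ unselected colluders,~\eqref{eq:dtc} gives $\Lsf_{Z_\Sigma}-\Tsf\Lsf_Z\ge(\Usf-1)\Lsf$. Adding the two inequalities yields
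\begin{align}
(\Usf-\Tsf)\Rsf_Z\ge\Usf. \label{eq:generalposition}
\end{align}
This matches~\eqref{eq:closed} for $\Tsf=1$, but requires strictly longer keys for $2\le\Tsf<\Usf$ and is impossible for $\Tsf\ge\Usf$. At $\Tsf=\Usf-1$, keys in general position need a rate of at least $\Usf$, while the optimum is logarithmic in $\Usf$. Table~\ref{tab:rates} evaluates the formulas for $\Usf=10$.

\begin{table}[h]
\centering
\caption{Key rates for $\Usf=10$ and $\Ksf\ge\Usf+\Tsf$, rounded to two decimals.}
\label{tab:rates}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$\Tsf$ & 1 & 2 & 5 & 9 & 20\\
\hline\hline
Optimal $\Rsf_Z$ & 1.11 & 1.24 & 1.75 & 3.83 & 14.83\\
\hline
Lower bound~\eqref{eq:generalposition} on $\Rsf_Z$ in general position & 1.11 & 1.25 & 2 & 10 & infeasible\\
\hline
Optimal $\Rsf_{Z_\Sigma}$ & 10.11 & 11.47 & 17.73 & 43.46 & 239.58\\
\hline
\end{tabular}
\end{table}

\section{Conclusions}
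\label{sec:conclusion}
We determined the optimal communication and key rates of secure summation with user selection and collusion for all $(\Ksf,\Usf,\Tsf)$, and for any interval of selection sizes. The optimal scheme is linear. It aligns the coefficients of the sets that exclude a user, and uses a random left null vector of the aligned space as the key of that user.

The general construction relies on a generic choice of coefficients, and we did not minimize the input length or the size of the extension field. Explicit constructions over small fields, and selectable families other than intervals of sizes, remain open.

\appendices

\section{Proof of the Converse}
\label{app:converse}
We give the proof for selection sizes in $[\Usf:\Vsf]$, with $\Esf=\min\{\Vsf+\Tsf,\Ksf\}-\Usf$. Theorem~\ref{thm:main} is the case $\Vsf=\Usf$. The left side of the following bound is a conditional version of Han's dual total correlation~\cite{han}.

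\begin{lem}
\label{lem:dtc}
Let $\Uc$ be selectable, let $|\Tc|\le\Tsf$, and suppose that $\Gc:=\Uc\setminus\Tc$ has $n\ge2$ elements. Then
\begin{align}
H(Z_\Gc|Z_\Tc)-\sum_{k\in\Gc}H(Z_k|Z_{\Gc\setminus\{k\}},Z_\Tc)\ge(n-1)\Lsf. \label{eq:dtc}
\end{align}
\end{lem}
\begin{proof}
We omit the superscript $\Uc$. Let $S:=\sum_{k\in\Uc}W_k$, $C:=(W_\Tc,Z_\Tc)$ and $Q:=(W_\Gc,C)$. By~\eqref{eq:security},
\begin{align}
H(X_\Gc|C)-H(X_\Gc|Q)=I(W_\Gc;X_\Gc|C)\le H(S)+I(W_\Gc;X_\Gc|S,C)=\Lsf. \label{eq:c1}
\end{align}
For $k\in\Gc$, let $C_k:=(C,W_{\Gc\setminus\{k\}},Z_{\Gc\setminus\{k\}})$. It determines the inputs and the messages of all selected users other than $k$. By~\eqref{eq:decodability}, $(X_k,C_k)$ therefore determines $W_k$. Since $W_k$ is independent of $C_k$, we get $I(W_k;X_k|C_k)=\Lsf$, that is,
\begin{align}
H(X_k|C_k)=\Lsf+H(X_k|Z_{\Gc\setminus\{k\}},Q). \label{eq:c2}
\end{align}
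The chain rule gives $H(X_\Gc|C)\ge\sum_{k\in\Gc}H(X_k|X_{\Gc\setminus\{k\}},C)\ge\sum_{k\in\Gc}H(X_k|C_k)$. Combining this with~\eqref{eq:c1} and~\eqref{eq:c2},
\begin{align}
H(X_\Gc|Q)-\sum_{k\in\Gc}H(X_k|Z_{\Gc\setminus\{k\}},Q)\ge(n-1)\Lsf. \label{eq:c3}
\end{align}
The chain rule also gives
\begin{align}
H(Z_\Gc|X_\Gc,Q)-\sum_{k\in\Gc}H(Z_k|Z_{\Gc\setminus\{k\}},X_\Gc,Q)\ge0. \label{eq:c4}
\end{align}
Given $Q$, each $X_k$ is a function of $Z_k$. So the left sides of~\eqref{eq:c3} and~\eqref{eq:c4} add up to $H(Z_\Gc|Q)-\sum_{k\in\Gc}H(Z_k|Z_{\Gc\setminus\{k\}},Q)$. This equals the left side of~\eqref{eq:dtc}, because the keys are independent of the inputs.
\end{proof}

Equation~\eqref{eq:c2} with $\Tc=\emptyset$ shows that $\Rsf_X\ge1$. For the key rates, we average over the users, as is done in~\cite{mds} for the case without collusion. Let $\eta_m$ be the average of $H(Z_\Ac)$ over all $\Ac\subseteq[\Ksf]$ of size $m$. Put $\delta_m:=\eta_m-\eta_{m-1}$ for $m\in[\Ksf]$, and $\delta_{\Ksf+1}:=0$. Then $\delta_m$ is the average entropy of one key given $m-1$ other keys, so $\epsilon_m:=\delta_m-\delta_{m+1}\ge0$. Moreover,
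\begin{align}
\Lsf_Z\ge\delta_1=\sum_{m=1}^{\Ksf}\epsilon_m,\qquad \Lsf_{Z_\Sigma}\ge\eta_\Ksf=\sum_{m=1}^{\Ksf}m\,\epsilon_m. \label{eq:objective}
\end{align}

Let $t\in[0:\Tsf]$ and $n\in[2:\Vsf]$ satisfy $\Usf\le t+n\le\Ksf$. For any disjoint sets $\Tc,\Gc$ of sizes $t,n$, there is a selectable set $\Uc$ of size $\max\{\Usf,n\}$ with $\Gc\subseteq\Uc\subseteq\Gc\cup\Tc$. Hence~\eqref{eq:dtc} holds for all such pairs, and its average is
\begin{align}
\eta_{t+n}-\eta_t-n\delta_{t+n}=\sum_{s=t+1}^{t+n-1}(s-t)\epsilon_s\ge(n-1)\Lsf. \label{eq:average}
\end{align}
Let $m_0:=\max\{\Usf-1,\Tsf+1\}$ and $m_1:=\Usf+\Esf-1=\min\{\Vsf+\Tsf,\Ksf\}-1$, and note that $m_0\le m_1$. Taking $(t,n)=(m-1,2)$ and $(t,n)=(\Tsf,m+1-\Tsf)$ in~\eqref{eq:average} gives, respectively,
\begin{align}
\epsilon_m&\ge\Lsf, && \forall m\in[\Usf-1:\Tsf], \label{eq:low}\\
F_m:=\sum_{s=\Tsf+1}^{m}(s-\Tsf)\epsilon_s&\ge(m-\Tsf)\Lsf, && \forall m\in[m_0:m_1]. \label{eq:high}
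\end{align}
The sums $F_m$ with $\Tsf<m<m_0$ are non-negative.

Let either $c_m=1$ for all $m$, or $c_m=m$ for all $m$. In both cases $\gamma_m:=c_m/(m-\Tsf)$ is positive and non-increasing on $[\Tsf+1:m_1]$. Set $\gamma_{m_1+1}:=0$. Summation by parts and~\eqref{eq:high} give
\begin{align*}
\sum_{m=\Tsf+1}^{m_1}c_m\epsilon_m=\sum_{m=\Tsf+1}^{m_1}(\gamma_m-\gamma_{m+1})F_m
\ge\Lsf\sum_{m=m_0}^{m_1}(\gamma_m-\gamma_{m+1})(m-\Tsf)
=\Lsf\Big(c_{m_0}+\sum_{m=m_0+1}^{m_1}\gamma_m\Big).
\end{align*}
If $\Usf-1>\Tsf$, then $m_0=\Usf-1$. Otherwise $m_0=\Tsf+1$, and we add the bounds~\eqref{eq:low} with weights $c_m$. In either case,
\begin{align*}
\sum_{m=1}^{\Ksf}c_m\epsilon_m\ge\Lsf\Big(c_{\Usf-1}+\sum_{m=\Usf}^{m_1}\frac{c_m}{\max\{m-\Tsf,1\}}\Big)=\Lsf\Big(c_{\Usf-1}+\sum_{i=1}^{\Esf}\frac{c_{\Usf-1+i}}{\nu_i}\Big).
\end{align*}
By~\eqref{eq:objective}, the two choices of $c_m$ give the two key rate bounds in~\eqref{eq:region}.

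\section{Proof of the Security Constraint in~\eqref{eq:security}}
\label{app:security}
Assume~\eqref{eq:align} and~\eqref{eq:separation}. Fix $\Uc$ and $\Tc$, and let $\Gc:=\Uc\setminus\Tc$. The messages of the users in $\Uc\cap\Tc$ are functions of $(W_\Tc,Z_\Tc)$. So we only need to consider the messages of $\Gc$, and may assume $\Gc\neq\emptyset$.

Given $Z_\Tc$, the tuple $(\sv_k:k\notin\Tc)$ is uniform on a coset of
\begin{align*}
\Zc_0:=\Big\{(\sv_k:k\notin\Tc):\ \sv_k\in\Ic_k^\perp,\ \ \sum_{k\notin\Tc}\sv_k={\bf 0}\Big\}.
\end{align*}
Let $\Theta$ map such a tuple to the masks $(\sv_k\Am_\Uc:k\in\Gc)$. Let $\Nc$ be the space of all tuples of row vectors of length $\Lsf$, indexed by $\Gc$, that sum to zero. By~\eqref{eq:align}, $\Theta(\Zc_0)\subseteq\Nc$. We show that equality holds.

Suppose that $(\wv_k:k\in\Gc)$ annihilates $\Theta(\Zc_0)$. The linear functional $\sum_{k\in\Gc}\sv_k\Am_\Uc\wv_k$ on $\prod_{k\notin\Tc}\Ic_k^\perp$ then vanishes whenever $\sum_{k\notin\Tc}\sv_k={\bf 0}$. It is therefore a linear function of this sum: there is $\piv\in\Mc$ with
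\begin{align*}
\sum_{k\in\Gc}\sv_k\Am_\Uc\wv_k=\Big(\sum_{k\notin\Tc}\sv_k\Big)\piv\qquad\text{for all }\sv_k\in\Ic_k^\perp,\ k\notin\Tc.
\end{align*}
Letting one $\sv_k$ be non-zero at a time, we get $\piv-\Am_\Uc\wv_k\in\Ic_k$ for $k\in\Gc$, and $\piv\in\Ic_k$ for $k\notin\Uc\cup\Tc$. By~\eqref{eq:separation} the $\wv_k$ are equal, so they annihilate all of $\Nc$. Hence $\Theta(\Zc_0)=\Nc$.

It follows that, given $(W_{[\Ksf]},Z_\Tc)$, the messages $(X^\Uc_k:k\in\Gc)$ are uniform among the tuples whose sum is
\begin{align*}
\sum_{k\in\Uc}W_k-\sum_{k\in\Uc\cap\Tc}(W_k+\sv_k\Am_\Uc).
\end{align*}
This distribution depends only on $\big(\sum_{k\in\Uc}W_k,W_\Tc,Z_\Tc\big)$, which proves~\eqref{eq:security}.

\section{Proof of Lemma~\ref{lem:cancel}}
\label{app:cancel}
All parts are trivial for $n<0$, so let $n\ge0$. We use the same symbol for an element of $\Mc_n$ and for a polynomial vector representing it. Fix $j\ne k$ and let $\pv:=\lambda_j\times\lambda_k$.

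(a) Suppose that $\lambda_k\piv=\Phim\uv$, where the $i^{\text{th}}$ entry of $\uv$ is in $\Pc_{n+1-d_i}$. Multiplying by the adjugate of $\Phim$ shows that $\lambda_k$ divides $(\det\Phim)\uv$. The form $\lambda_k$ is prime. It does not divide $\det\Phim$, because it vanishes at $\pv$ and $\det\Phim$ does not. So $\uv=\lambda_k\uv'$, and $\piv=\Phim\uv'\in\Jc_n$.

(b) Suppose that $\lambda_j\piv=\lambda_k\rhov+\Phim\uv$. Evaluation at $\pv$ gives $\Phim(\pv)\uv(\pv)={\bf 0}$, so $\uv(\pv)={\bf 0}$. By taking $\lambda_j$ and $\lambda_k$ as two of the three coordinates, we see that every form vanishing at $\pv$ lies in the ideal that they generate. Thus $\uv=\lambda_k\av+\lambda_j\bv$, where the $i^{\text{th}}$ entries of $\av$ and $\bv$ are in $\Pc_{n-d_i}$. Then $\lambda_j(\piv-\Phim\bv)=\lambda_k(\rhov+\Phim\av)$, so $\lambda_k$ divides $\piv-\Phim\bv$. Since $\Phim\bv\in\Jc_n$, the claim follows.

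(c) The inclusion $\supseteq$ is clear. For the other one, we use induction on $|\Bc|$, the case $|\Bc|=1$ being trivial. Fix $k\in\Bc$. An element of the intersection equals $\big(\prod_{b\in\Bc\setminus\{k\}}\lambda_b\big)\piv'$ by induction, and it lies in $\lambda_k\Mc_{n-1}$. Repeated use of (b) gives $\piv'\in\lambda_k\Mc_{n-|\Bc|}$.

(d) Since $\det\Phim\ne0$, the map $\uv\mapsto\Phim\uv$ is injective. Using $\dim\Pc_s-\dim\Pc_{s-1}=s+1$ for $s\ge0$, and then~\eqref{eq:degrees},
\begin{align*}
\dim\Mc_n=\sum_{j\in[\Lsf]}\big(\dim\Pc_n-\dim\Pc_{n-d_j}\big)=\sum_{j\in[\Lsf]}\ \sum_{i=0}^{\min\{d_j-1,n\}}(n+1-i)=\sum_{i=0}^{n}(n+1-i)h_i.
\end{align*}

\section{Proof of Lemma~\ref{lem:rank}}
\label{app:rank}
We use the following fact about a homogeneous linear system whose coefficients are polynomials in some parameters. If its solution space has dimension at most $\kappa$ for one value of the parameters, then the same is true generically, because a suitable minor is a non-zero polynomial.

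\subsection{Choice of $\Phim$}
For $e\in[\Esf]$ and $\pv\in\FF^3$, let $\Phim_e(\pv)$ be the matrix with columns $\phiv_j(\pv)$, $j\in[h_e+1:\Lsf]$, and let $\Cc_e(\pv)$ be its column space. By~\eqref{eq:degrees}, these are exactly the columns of degree at most $e$. Hence
\begin{align}
\text{the value at $\pv$ of any element of $\Jc_e$ lies in $\Cc_e(\pv)$.} \label{eq:value}
\end{align}
For points $\pv_1,\ldots,\pv_{\nu_e}$, consider the linear system
\begin{align}
\vv=\Phim_e(\pv_k)\cv_k,\qquad k\in[\nu_e], \label{eq:square}
\end{align}
in the unknowns $\vv\in\FF^{\Lsf}$ and $\cv_k\in\FF^{\Lsf-h_e}$. It is square, because $\nu_eh_e=\Lsf$. Let $\Delta_e(\pv_1,\ldots,\pv_{\nu_e})$ be its determinant. Then
\begin{align}
\Delta_e(\pv_1,\ldots,\pv_{\nu_e})\ne0\quad\Longrightarrow\quad\bigcap_{k\in[\nu_e]}\Cc_e(\pv_k)=\{{\bf 0}\}. \label{eq:transversal}
\end{align}

Fix distinct $\alpha_1,\ldots,\alpha_\Lsf\in\FF$ and let $\pv_k^\circ:=(\alpha_k,0,1)$. We claim that $\Delta_e(\pv^\circ_1,\ldots,\pv^\circ_{\nu_e})$ is a non-zero polynomial in the coefficients of $\Phim$. To see this, take
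\begin{align*}
\phiv_j=z^{d_j-1}(x\,\ev_{j-h_e}-z\,\ev_j),\qquad j\in[h_e+1:\Lsf].
\end{align*}
The columns $\alpha_k\ev_{j-h_e}-\ev_j$ of $\Phim_e(\pv_k^\circ)$ are linearly independent. Every vector $\vv$ in their span satisfies
\begin{align*}
\sum_{i=0}^{\nu_e-1}v_{a+ih_e}\,\alpha_k^{i}=0,\qquad\forall a\in[h_e].
\end{align*}
For a solution of~\eqref{eq:square}, each of these $h_e$ polynomials of degree less than $\nu_e$ has $\nu_e$ distinct roots. So $\vv={\bf 0}$, and then all $\cv_k={\bf 0}$. This proves the claim.

The value $\det\Phim(0,0,1)$ is also a non-zero polynomial in the coefficients of $\Phim$, as the choice $\phiv_j=z^{d_j}\ev_j$ shows. We fix one $\Phim$ at which all these $\Esf+1$ polynomials are non-zero. It has two properties.
\begin{itemize}
\item A generic pair of linear forms is regular, because the pair $x,y$ is regular.
\item For $e\in[\Esf]$ and $n=\nu_e+1$, generic forms $\lambda_1,\ldots,\lambda_n$ satisfy $\Delta_e(\lambda_1\times\lambda_n,\ldots,\lambda_{n-1}\times\lambda_n)\ne0$. Indeed, $\lambda_k=x-\alpha_kz$ and $\lambda_n=y$ give $\lambda_k\times\lambda_n=\pv_k^\circ$.
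\end{itemize}
From now on $\Phim$, and hence every space $\Mc_s$, is fixed.

\subsection{Induction on $e$}
If $e=0$, then $\Mc_{-1}=\{{\bf 0}\}$ and the hypothesis of~\eqref{eq:star} says that $\wv_k=\piv$ for all $k$.

If $e\ge1$ and $\nu_e=1$, then $n=2$ and $h_e=\Lsf$, so $\Jc_e=\{{\bf 0}\}$. Generically, no $\mu_i$ vanishes at $\lambda_1\times\lambda_2$. Evaluation at this point gives $\wv_1=\wv_2$.

Now let $e\ge1$ and $\nu_e\ge2$. By~\eqref{eq:nu}, $\nu_{e-1}=\nu_e-1$, so the induction hypothesis concerns $n-1$ forms $\lambda_k$ and $e-1$ forms $\mu_i$. Subtracting $\mu_1\cdots\mu_e\wv_1$ from $\piv$ and $\wv_1$ from each $\wv_k$, we may assume $\wv_1={\bf 0}$. Consider the linear system
\begin{align}
\piv=\lambda_k\rhov_k+\mu_1\cdots\mu_e\wv_k,\qquad k\in[n], \label{eq:system}
\end{align}
in the unknowns $\piv\in\Mc_e$, $\rhov_1,\ldots,\rhov_n\in\Mc_{e-1}$ and $\wv_2,\ldots,\wv_n\in\Mc_0$. In fixed bases, its coefficients are polynomials in the coefficients of the linear forms.

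Let $\kappa:=\dim\Mc_{e-n}$. If the $\lambda_k$ are pairwise regular, the solutions with all $\wv_k={\bf 0}$ form a space of dimension exactly $\kappa$. Indeed, by Lemma~\ref{lem:cancel}(a) and (c), $\piv$ ranges over the $\kappa$-dimensional space $\lambda_1\cdots\lambda_n\Mc_{e-n}$ and determines the $\rhov_k$. {\bf It therefore suffices to find one choice of the forms for which the solution space of~\eqref{eq:system} has dimension at most $\kappa$.} The same bound then holds generically, and so generically every solution has all $\wv_k={\bf 0}$.

We find such a choice by letting $\mu_e$ degenerate to $\lambda_n$. Choose linear forms $\lambda_1,\ldots,\lambda_n$, $\mu_1,\ldots,\mu_{e-1}$ and $\mu$ that satisfy the following generic conditions, where $g:=\mu_1\cdots\mu_{e-1}$ and $\pv_k:=\lambda_k\times\lambda_n$:
\begin{enumerate}
\item $\lambda_1,\ldots,\lambda_n$ are pairwise regular;
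\item $\Delta_e(\pv_1,\ldots,\pv_{n-1})\ne0$;
\item $\mu(\pv_k)g(\pv_k)\ne0$ for all $k\in[n-1]$;
\item the implication~\eqref{eq:star} holds at level $e-1$ for $\lambda_1,\ldots,\lambda_{n-1},\mu_1,\ldots,\mu_{e-1}$.
\end{enumerate}
For $t\in\FF$, consider the system
\begin{subequations}
\label{eq:deformed}
\begin{align}
\piv&=\lambda_k\rhov_k+(\lambda_n+t\mu)g\,\wv_k,\qquad k\in[n-1], \label{eq:deformed a}\\
\piv&=\lambda_n\rhov+\mu g\,\vv, \label{eq:deformed b}
\end{align}
\end{subequations}
in the unknowns $\piv\in\Mc_e$, $\rhov_1,\ldots,\rhov_{n-1},\rhov\in\Mc_{e-1}$ and $\wv_2,\ldots,\wv_{n-1},\vv\in\Mc_0$, with $\wv_1={\bf 0}$ as before. For $t\ne0$, the invertible substitution $\vv=t\wv_n$, $\rhov=\rhov_n+g\wv_n$ turns~\eqref{eq:deformed} into~\eqref{eq:system} with $\mu_e=\lambda_n+t\mu$.

We solve~\eqref{eq:deformed} at $t=0$. Take polynomial representatives of the unknowns. Comparing~\eqref{eq:deformed a} with~\eqref{eq:deformed b} gives
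\begin{align*}
\mu g\,\vv+\lambda_n(\rhov-g\wv_k)-\lambda_k\rhov_k\in\Jc_e,\qquad\forall k\in[n-1].
\end{align*}
Both $\lambda_k$ and $\lambda_n$ vanish at $\pv_k$. By~\eqref{eq:value} and condition 3), $\vv\in\Cc_e(\pv_k)$ for all $k\in[n-1]$. By~\eqref{eq:transversal} and condition 2), $\vv={\bf 0}$.

Hence $\lambda_n(\rhov-g\wv_k)=\lambda_k\rhov_k$ in $\Mc_e$, and Lemma~\ref{lem:cancel}(b) gives
\begin{align*}
\rhov-g\wv_k\in\lambda_k\Mc_{e-2},\qquad\forall k\in[n-1].
\end{align*}
By condition 4), $\wv_k=\wv_1={\bf 0}$ for all $k\in[n-1]$. What remains of~\eqref{eq:deformed} is $\piv=\lambda_1\rhov_1=\cdots=\lambda_{n-1}\rhov_{n-1}=\lambda_n\rhov$, whose solution space has dimension $\kappa$ as shown above.

Thus the solution space of~\eqref{eq:deformed} has dimension $\kappa$ at $t=0$, and so has dimension at most $\kappa$ for all but finitely many $t$. Any such $t\ne0$ gives the required choice $\mu_e=\lambda_n+t\mu$. This completes the induction and the proof of Lemma~\ref{lem:rank}.

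\section{Proof of Theorem~\ref{thm:range}}
\label{app:range}
The converse was proved in Appendix~\ref{app:converse}. For the achievability, we follow Section~\ref{sub:general} with $\Esf=\min\{\Vsf+\Tsf,\Ksf\}-\Usf$, which still satisfies $\Esf\le\Dsf=\Ksf-\Usf$. The proofs of Lemmas~\ref{lem:cancel} and~\ref{lem:rank} hold for any value of $\Esf$ in~\eqref{eq:h}, and Appendix~\ref{app:security} does not use the size of $\Uc$.

In the third step we choose $\Ksf+\Vsf-\Usf$ linear forms under the same generic conditions. The last $\Vsf-\Usf$ of them belong to no user. We keep $\Mc$ and $\Ic_k$ as in~\eqref{eq:choice}, and let
\begin{align*}
\Am_\Uc\wv=\Big(\prod_{b\in[\Ksf]\setminus\Uc}\ell_b\Big)\Big(\prod_{b=\Ksf+1}^{\Ksf+|\Uc|-\Usf}\ell_b\Big)\wv.
\end{align*}
The product has degree $\Dsf$, and~\eqref{eq:align} and~\eqref{eq:dimension} hold as before. In the verification of~\eqref{eq:separation}, the integer $e=|\Uc\cup\Tc|-\Usf$ again lies in $[0:\Esf]$, we again have $|\Bc|=\Dsf-e$ and~\eqref{eq:enough}, and $g$ is again a product of $e$ distinct forms that belong to no user in $\Gc$. That verification therefore applies unchanged, which proves Theorem~\ref{thm:range}.

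\end{document}
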